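# SUSY Quantum Hall Effect on Super Riemann Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Hasebe's SUSY quantum Hall liquid to split super Riemann surfaces of any genus $g$, with $2r$ vortices at Ramond punctures. The $OSp(1|2)$ pseudo-potential is shown to admit negative eigenvalues, and is replaced by a positive two-body contact Hamiltonian. For particle numbers above an explicit bound, we count its zero modes in closed form at every flux and for every spin structure. At complete filling $\nu=1/m$ there are $m^g2^r$ of them. We then prove that Berezin integration, summed over spin structures, maps the groundstates of the appropriate parity isomorphically onto the entire space of Moore–Read states with $2r$ pinned quasi-holes. The SUSY unification of Laughlin and Moore–Read states thereby extends from individual wavefunctions to complete groundstate spaces, including their topological and non-Abelian degeneracies.

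## 1 Introduction

The quantum Hall effect (QHE) has a supersymmetric extension, due to Hasebe [1, 2, 3], in which each particle carries a Grassmann coordinate $\theta$ besides its position $z$. Its central object is the SUSY Laughlin wavefunction
$$
\Psi=\prod_{i<j}^N(z_i-z_j+\theta_i\theta_j)^m .\tag{1.1}
$$
The $\theta$-free term is the Laughlin state, and for even $N$ the coefficient of $\theta_1\cdots\theta_N$ is the Moore–Read state [4]. This relates one wavefunction of each liquid. The liquids themselves are distinguished by their degeneracies. In genus $g$ there are $m^g$ Laughlin states [5], whereas the Moore–Read degeneracy depends on the parity of $N$ and grows exponentially with the number of quasi-holes [6, 7]. It is natural to ask whether SUSY accounts for these spaces of states.

In this paper we show that it does. We construct a positive two-body Hamiltonian for (1.1) on any compact surface with $2r$ vortices. Write the flux as $I=m(N+g-1)+p$. For $N>2g+r$, the kernel $\mathcal Z$ of the Hamiltonian has dimension
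$$
\dim\mathcal Z=2^r\,[u^p]\;\frac{(1+u)^{N-r}}{(1-u)^{N-g+1}}\left(m+\frac{2u}{1-u^2}\right)^{g},\tag{1.2}
$$
where $[u^p]$ extracts a Taylor coefficient. No genericity is assumed for the surface, the spin structure or the vortex positions. For $p=0$ and $N>(m+3)g+r$, we obtain the isomorphism
$$
\int d\theta_N\cdots d\theta_1:\quad\bigoplus_S\mathcal Z_S^{(N)}\ \xrightarrow{\ \sim\ }\ \mathcal M .\tag{1.3}
$$
Here $S$ runs over the spin structures, $\mathcal Z_S^{(N)}$ is the part of the kernel with Grassmann parity $N$ mod 2, and $\mathcal M$ is the space of all Moore–Read zero modes with quasi-holes pinned at the vortices. We also classify the edge excitations, a problem left open in [1].

Several earlier developments are close to this work. Topological excitations of (1.1) were discussed in [3], and a hyperbolic version in [8]. A variable pairing amplitude and the non-Hermiticity of the pseudo-potential appear in [9]. Superspace trial states for edge and collective modes were studied in [10], including on the torus. Zhou, Gaiotto and He [11] found numerically a Majorana phase in a boson–fermion mixture whose Hilbert space is ours for $m=1$ and $g=r=0$.

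For ordinary Laughlin states, Klevtsov and Zvonkine [12] proved the counting formula $[u^p](1-u)^{g-1-N}(m+\frac{u}{1-u})^g$; see also [13]. We adopt their use of the Abel–Jacobi map. Moore–Read zero modes on the sphere and torus were treated in [6], and the degeneracies in higher genus were obtained from effective descriptions in [7]. For $m=1$ they are $SU(2)_2$ Verlinde numbers, whose relations to spin structures and to symmetric sections are known [14]. To our knowledge, (1.2) and (1.3) have not been obtained before.

## 2 Preliminaries

We replace the supersphere by a super Riemann surface, as summarized in Table 1. Global $OSp(1|2)$ symmetry is then lost, so the construction rests on the local form of (1.1).

**Table 1.** The spherical SUSY set-up and its extension.

| | Set-up of [1] | Present set-up |
|---|---|---|
| Base manifold | Supersphere | Split super Riemann surface |
| Pair function | $1/(z-w)$ | Szegő-type kernel |
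| Hamiltonian | $OSp(1\vert2)$ projectors | Positive contact interaction |
| States at complete filling | One wavefunction | All $m^g2^r$ groundstates |
| Top components | Pfaffian state | Entire Moore–Read space |

### 2.1 Super Riemann surfaces and the lowest Landau level [15]

Let $C$ be a compact connected Riemann surface of genus $g$ with canonical bundle $K$. Fix a line bundle $S$ and a nonzero holomorphic section $q$ of $S^2K^{-1}$. Its zero divisor $R$ has even degree $2r$, and
$$
S^2\cong K(R),\qquad \deg S=g-1+r .
$$
For given $R$ there are $2^{2g}$ choices of $S$, which we call spin structures. The odd coordinate $\theta$ is a local frame of $S$, and $q=q(z)\,\theta^{\otimes2}/dz$. We call the zeros of $q$ vortices. Simple zeros are Ramond punctures, but simplicity is needed only in Subsection 5.2.

For a magnetic line bundle $L$ of degree $I$, the lowest Landau level is $H^0(L)\oplus H^0(LS)$, with elements $f(z)+\theta b(z)$. For $g=r=0$ these are the $2I+1$ supermonopole harmonics. A wavefunction of $N\ge2$ particles is a holomorphic section
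$$
\Psi=\sum_{A\subset\{1,\dots,N\}}\theta_A\Psi_A(z_1,\dots,z_N),
$$
where $\theta_A$ is the ordered product. We fix $m\ge1$ and require $\Psi$ to acquire the sign $(-1)^m$ under $(z_i,\theta_i)\leftrightarrow(z_j,\theta_j)$.

Near $z_i=z_j$ define the superdistance
$$
Z_{ij}=z_{ij}+q(z_i,z_j)\,\theta_i\theta_j,\qquad z_{ij}=z_i-z_j,\tag{2.1}
$$
where $q(z,w)$ is symmetric and holomorphic with $q(z,z)=q(z)$. Changing $q(z,w)$ by $(z-w)v$ multiplies $Z_{ij}$ by $1+v\theta_i\theta_j$. Under $z'=\varphi(z)$, $\theta'=\lambda(z)\theta$, the coefficient $q(z)$ becomes $q\varphi'/\lambda^2$. The new superdistance is then $(\varphi(z_i)-\varphi(z_j))/z_{ij}$ times an expression of the form (2.1). Thus divisibility by $Z_{ij}^m$ is independent of all choices.

### 2.2 The pairing kernel

Put $h=\dim H^1(S)=\dim H^0(KS^{-1})$, so that $h\le g$ and $\dim H^0(S)=r+h$. When $h>0$, for instance for odd spin structures, the analogue of $1/(z-w)$ needs auxiliary poles.

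Choose distinct points $x_1,\dots,x_h$ imposing independent conditions on $H^0(KS^{-1})$, and set $\tilde S=S(x_1+\dots+x_h)$. Serre duality and the Riemann–Roch theorem give
$$
H^1(\tilde S)=0,\qquad H^0(\tilde S)=H^0(S).\tag{2.2}
$$
In a frame of $\tilde S$, every global section therefore vanishes at each $x_a$, and $q$ vanishes there at least twice.

By the Künneth formula $H^1(\tilde S\boxtimes\tilde S)=0$, so the residue on the diagonal of a section with a simple pole can be prescribed. After antisymmetrizing, we obtain a section of $\tilde S\boxtimes\tilde S$, holomorphic off the diagonal, with
$$
G(z,w)=-G(w,z)=\frac{q(z)}{z-w}+\text{regular}.\tag{2.3}
$$
Since $q(x_a)=0$, the restriction $\phi_a(w)=G(x_a,w)$ is holomorphic. By (2.2) it belongs to $H^0(S)$.

For $\omega\in H^0(KS^{-1})$, apply the residue theorem to the one-form $\omega(z)G(z,w)$. It expresses $q\omega$ as a linear combination of $\phi_1,\dots,\phi_h$. The sections $q\omega$ form an $h$-dimensional space, so *$\phi_1,\dots,\phi_h$ are linearly independent*. We complete them to a basis $\phi_1,\dots,\phi_{h+r}$ of $H^0(S)$ and write
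$$
\mathcal G=\sum_{i<j}G(z_i,z_j)\theta_i\theta_j,\qquad \hat\phi=\sum_i\phi(z_i)\theta_i .
$$
The hat extends multiplicatively to the exterior algebra $\Lambda H^0(S)$. The components of its image are Slater determinants, so it is injective when there are at least $r+h$ particles.

### 2.3 Laughlin states and the Abel–Jacobi map [12, 16, 17]

Let $N>2g$, and let $\pi:Y=\mathrm{Sym}^NC\to X=\mathrm{Pic}^N(C)$ be the Abel–Jacobi map. The theta class $\vartheta$ satisfies $\int_Xe^{c\vartheta}=c^g$ and has degree $g$ on an Abel–Jacobi image of $C$. Let $\mathcal P$ be a Poincaré bundle on $C\times X$, trivial on one slice $\{x\}\times X$, and let $\mathrm{pr}$ be the projection to $X$. We use four known facts.

**(a)** The bundle $W=\mathrm{pr}_*\mathcal P$ has rank $N-g+1$, and $Y$ is the bundle of lines in $W$. The universal divisor in $C\times Y$ is cut out by a section of $\mathcal P\otimes\mathcal O(1)$ [16].

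**(b)** For a line bundle $E$ on $C$ of degree less than $N$, the sheaf $R^1\mathrm{pr}_*(E\otimes\mathcal P^{-1})$ is a vector bundle with Chern character $N-\deg E+g-1+\vartheta$ [16]. For $E=K$ it is $W^*$.

**(c)** Sections of $L^{\boxtimes N}$ with exchange sign $(-1)^m$ that vanish to order $m$ on the diagonals are the sections of a line bundle $\mathcal L$ on $Y$. For $I=m(N+g-1)+p$ one has [12]
$$
\mathcal L=\mathcal O(p)\otimes\pi^*\Theta,\qquad c_1(\Theta)=m\vartheta .\tag{2.4}
$$
At $p=0$ its sections are the $m^g$ Laughlin states, identified with $H^0(X,\Theta)$.

**(d)** By Solomon's theorem [17], the symmetric polynomials in $(z_i,\theta_i)$ form the free supercommutative algebra on
$$
\sum_iz_i^n,\qquad\sum_i\theta_iz_i^{n-1}\qquad(1\le n\le N).\tag{2.5}
$$
Applied in local coordinates, this identifies the sheaf of symmetric superfunctions built on $\tilde S$ with $\Lambda\tilde S^{[N]}$. Here $\tilde S^{[N]}$ is the rank $N$ bundle on $Y$ with fibre $H^0(\tilde S|_D)$ at a divisor $D$.

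## 3 The SUSY pseudo-potential Hamiltonian

### 3.1 Negative energies on the supersphere

The Hamiltonian of [1] is $\hat V=\sum_{i<j}\sum_{J>I-m}V_JP_J(i,j)$, where $P_J$ projects onto the two-body $OSp(1|2)$ index $J$. It is stated there that its lowest eigenvalue is zero whenever all $V_J>0$. The $P_J$, however, are orthogonal with respect to an indefinite form. We show that the statement fails for $m=2$ and every $N\ge3$.

Take $q=1$ and $I\ge2$, and give $z$ and $\theta$ the degrees $1$ and $\frac12$. Highest weight vectors are those annihilated by $Q=\sum_i(\partial_{\theta_i}+\theta_i\partial_{z_i})$, whose square is the translation generator. For a pair they are $Z_{12}^k$ and $Z_{12}^k(\theta_1-\theta_2)$, and the one of degree $\ell$ has $J=I-\ell$. The symmetric ones with $\ell\le2$ have $\ell=0,\frac32,2$.

Consider
$$
\Xi=\sum_{i<j}Z_{ij}^2=\sum_{i<j}z_{ij}^2+2\sum_{i<j}z_{ij}\theta_i\theta_j .
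$$
By (2.5), the two sums on the right span the symmetric translation-invariant polynomials of degree two. Since $Q$ annihilates $\Xi$ but not the first sum, $\Xi$ is the only symmetric highest weight vector of this degree. It is therefore an eigenvector of each $\sum_{i<j}P_{I-\ell}(i,j)$. The eigenvalues $e_\ell$ satisfy $e_0+e_{3/2}+e_2=\binom N2$.

The sum of the pair Casimirs equals the total Casimir plus a constant. Comparing $\Xi$ with the constant wavefunction, and using the Casimir value $J(J+\frac12)$, gives
$$
\tfrac32(2I-1)\,e_{3/2}+(4I-3)\,e_2=2NI-3 .
$$
The projector $P_I$ preserves the number of $\theta$'s, and on the $\theta$-free part it is the $SU(2)$ projector onto pair spin $I$. The same comparison for $\sum z_{ij}^2$, with the $SU(2)$ Casimir, gives $\binom N2-e_0=(NI-1)/(2I-1)$. Solving these equations, we find
$$
\hat V\,\Xi=\left[\left(\binom N2-\frac{NI-1}{2I-1}\right)V_I-\frac{2I(N-2)}{(2I-1)(2I-3)}\,V_{I-3/2}\right]\Xi .\tag{3.1}
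$$
This is negative when $V_{I-3/2}/V_I$ is large. For $N=3$ at the Laughlin flux $I=4$, it equals $\frac{10}7V_4-\frac8{35}V_{5/2}$.

### 3.2 A positive two-body Hamiltonian

Let $\mathcal Z$ be the space of wavefunctions divisible by $Z_{ij}^m$ near every diagonal. On the supersphere, multiplication by the invariant $Z_{12}^m$ maps the two-body space at flux $I-m$ onto the multiplets with $J\le I-m$. There $\mathcal Z$ is thus the common kernel of the projectors in $\hat V$.

Write $\Psi=a+\theta_1b+\theta_2c+\theta_1\theta_2d$. Since $Z_{12}^m=z_{12}^m(1+mq\,\theta_1\theta_2/z_{12})$, divisibility means
$$
a,\ b,\ c=O(z_{12}^m),\qquad d-\frac{mq}{z_{12}}\,a=O(z_{12}^m).\tag{3.2}
$$
These conditions may be tested at generic points of the diagonal.

Using $Z_{12},z_2,\theta_1,\theta_2$ as coordinates, the remainder of $\Psi$ modulo $Z_{12}^m$ consists of $4m$ Taylor coefficients. As functions of $z_2$ they form a section of a vector bundle. Give this bundle a Hermitian metric with orthogonal even and odd parts, and choose metrics on $C$, $L$ and $S$. We define $H$, in the ordinary positive inner product, by
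$$
\langle\Psi,H\Psi\rangle=\sum_{i<j}\int_{z_i=z_j}\bigl|\Psi\bmod Z_{ij}^m\bigr|^2 .\tag{3.3}
$$
*This is a Hermitian two-body contact interaction with $H\ge0$ and $\ker H=\mathcal Z$, for any choice of the metrics.*

For example, take the plane with weight $e^{-|z|^2}$ and constant $q$, and let $|l\rangle$ be the normalized state of relative angular momentum $l$. The penalized channels are $l<m$ for $a,b,c$, then $l<m-1$ for $d$, and finally
$$
\bar q\sqrt{m/2}\;|m\rangle-\theta_1\theta_2\,|m-1\rangle .
$$
Particles with and without $\theta$ have opposite statistics, so the last channel converts boson pairs into fermion pairs.

### 3.3 Separating the pairing factor

A wavefunction built on $S$ is the same thing as one built on $\tilde S$ for which $\partial_{\theta_1}\Psi$ vanishes at every $z_1=x_a$. Working with $\tilde S$, put
$$
\Psi=e^{m\mathcal G}\,\Psi_0 .\tag{3.4}
$$
The exponential is holomorphic and invertible off the diagonals. Near a generic point of $z_i=z_j$, it equals $(Z_{ij}/z_{ij})^m$ times an invertible holomorphic factor. Moreover,
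$$
e^{-m\mathcal G}\,\partial_{\theta_1}\,e^{m\mathcal G}=\partial_{\theta_1}+m\sum_{j>1}G(z_1,z_j)\theta_j .
$$
At $z_1=x_a$ the sum equals $\hat\phi_a$, because $\phi_a(x_a)=0$.

Hence *$\Psi\in\mathcal Z$ if and only if $\Psi_0$ is a holomorphic wavefunction built on $\tilde S$ that vanishes to order $m$ on all diagonals and satisfies*
$$
\bigl(\partial_{\theta_1}+m\hat\phi_a\bigr)\Psi_0\big|_{z_1=x_a}=0,\qquad a=1,\dots,h .\tag{3.5}
$$

### 3.4 The sphere, the plane and edge excitations

On the sphere and the plane without vortices, $G=1/(z-w)$ and condition (3.5) is absent. The polynomial zero modes are therefore exactly the products of (1.1) with symmetric polynomials in $(z_i,\theta_i)$. On the sphere at $I=m(N-1)$ the degree bound allows only constants, so (1.1) is the unique groundstate of $H$.

On the plane the edge excitations are freely generated by (2.5). Their generating function in the excess angular momentum is
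$$
\prod_{n=1}^N\frac{1+x^{n-1/2}}{1-x^n}.\tag{3.6}
$$
As $N\to\infty$ this becomes the character of a chiral boson and a Neveu–Schwarz Majorana fermion. These are the fields of the Moore–Read edge [18], but here both fermion parities occur at each particle number.

## 4 Zero modes in arbitrary genus

We now derive (1.2). Throughout this section $N>2g+r$, so that $N>\deg\tilde S$. By (c), (d) and Subsection 3.3, $\mathcal Z$ is the space of sections of $\mathcal L\otimes\Lambda\tilde S^{[N]}$ that obey (3.5). We first solve this condition along the fibres of $\pi$, and then count sections on $X$.

### 4.1 Reduction to the Jacobian

Restrict $\tilde S$ to the universal divisor and take the direct image on $Y$. By (a) and (2.2), the result is the exact sequence
$$
0\to H^0(S)\otimes\mathcal O\to\tilde S^{[N]}\to\pi^*U\otimes\mathcal O(-1)\to0,\qquad U=R^1\mathrm{pr}_*(\tilde S\otimes\mathcal P^{-1}),\tag{4.1}
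$$
where $U$ has rank $N-r-h$. Since $R^1\pi_*\mathcal O(1)=0$, the sequence splits over small open subsets of $X$. There $\pi_*(\mathcal L\otimes\Lambda\tilde S^{[N]})$ is $\Theta$ times the degree $p$ part of
$$
\mathcal A=\mathrm{Sym}\,W^*\otimes\Lambda U\otimes\Lambda H^0(S),
$$
in which $W^*$ and $U$ have degree one and $H^0(S)$ has degree zero. The increasing filtration by the number of factors from $U$ does not depend on the splitting, and neither does its associated graded bundle.

Condition (3.5) is imposed on the hypersurface $Y_a$ of divisors containing $x_a$. This is the zero set of the linear form $y_a\in W^*$ given by evaluation at $x_a$. Line bundles of degree $N>2g$ are very ample, so the $y_a$ are nonzero and pairwise independent at each point of $X$. Globally, $y_a$ spans a subbundle $\mathcal P_a^{-1}\subset W^*$, where $\mathcal P_a=\mathcal P|_{\{x_a\}\times X}$ has zero Chern class.

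On $Y_a$, the operator $\partial_{\theta_1}$ is contraction with the evaluation map $\tilde S^{[N]}\to\tilde S_{x_a}$. This map kills $H^0(S)$, so by (4.1) it is given by a map $U\to W^*/\langle y_a\rangle$. Lift it locally to $U\to W^*$, and extend the lift to an odd derivation $d_a$ of $\mathcal A$ that kills $W^*$ and $H^0(S)$. Then (3.5) becomes
$$
(d_a+m\phi_a)\Psi_0\in y_a\mathcal A,\qquad a=1,\dots,h .\tag{4.2}
$$

The derivations can be removed by a conjugation. Define
$$
T=\frac1m\sum_{a=1}^hd_a\frac{\partial}{\partial\phi_a}.
$$
It preserves degree, commutes with each $y_a$, and lowers the number of $U$ factors by one. The $d_a$ anticommute with one another, with the $\phi_b$ and with the $\partial/\partial\phi_b$. Thus $[T,m\phi_a]=d_a$ and $[T,d_a]=0$, which gives
$$
e^{T}(m\phi_a)e^{-T}=m\phi_a+d_a .
$$
The solutions of (4.2) are therefore $e^T\mathcal B$, where $\mathcal B$ consists of the elements $\beta$ with $\phi_a\beta\in y_a\mathcal A$ for all $a\le h$.

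Expand $\beta$ in monomials of $\phi_1,\dots,\phi_h$. The condition says that each monomial lacking $\phi_a$ has a coefficient divisible by $y_a$. As the $y_a$ are pairwise coprime,
$$
\mathcal B=\bigoplus_{A\subset\{1,\dots,h\}}\Bigl(\prod_{a\in A}y_a\prod_{a\le h,\ a\notin A}\phi_a\Bigr)\,\mathrm{Sym}\,W^*\otimes\Lambda U\otimes\Lambda\langle\phi_{h+1},\dots,\phi_{h+r}\rangle .
$$
The operator $e^T$ induces the identity on the associated graded bundle, so the local choices drop out there. We conclude that $\mathcal Z$ is the space of sections of a filtered vector bundle on $X$. Its associated graded bundle is the sum of $2^r$ copies of each of
$$
\Theta\otimes\bigotimes_{a\in A}\mathcal P_a^{-1}\otimes\mathrm{Sym}^iW^*\otimes\Lambda^jU,\qquad |A|+i+j=p .\tag{4.3}
$$

### 4.2 The counting formula

We show that the bundles (4.3) have no higher cohomology, by a Fourier–Mukai argument of a kind familiar for Picard bundles [19]. Each is a direct summand of $\mathcal E=\Theta'\otimes(W^*)^{\otimes i}\otimes U^{\otimes j}$ with $\Theta'$ ample. Put $n=i+j$. On $C^n\times X$, form the product of $\Theta'$, of $i$ factors $K\otimes\mathcal P^{-1}$ and of $j$ factors $\tilde S\otimes\mathcal P^{-1}$, one for each copy of $C$.

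This line bundle has negative degree on each copy of $C$, so its only direct image on $X$ is the $n$-th one, which is $\mathcal E$. It is ample on each copy of $X$, so its only direct image on $C^n$ is the zeroth one, say $\mathcal E'$. Consequently
$$
H^l(X,\mathcal E)=H^{n+l}(C^n,\mathcal E')=0\qquad(l>0).
$$

The Todd class of $X$ is trivial, so $\dim\mathcal Z$ is $2^r$ times the sum of the integrals of the Chern characters of (4.3). For a bundle $E$ with $\mathrm{ch}\,E=e+\vartheta$, the splitting principle gives
$$
\sum_iu^i\,\mathrm{ch}\,\mathrm{Sym}^iE=\exp\sum_{k\ge1}\frac{u^k}{k}(e+k\vartheta)=(1-u)^{-e}\exp\frac{u\vartheta}{1-u},
$$
$$
\sum_ju^j\,\mathrm{ch}\,\Lambda^jE=(1+u)^{e}\exp\frac{u\vartheta}{1+u}.
$$
By (b), these apply to $W^*$ and $U$. The sum over $A$ contributes $(1+u)^h$. Hence
$$
\sum_pu^p\dim\mathcal Z=2^r\,\frac{(1+u)^h(1+u)^{N-r-h}}{(1-u)^{N-g+1}}\int_X\exp\Bigl[\Bigl(m+\frac u{1-u}+\frac u{1+u}\Bigr)\vartheta\Bigr],
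$$
*which proves (1.2).*

In particular there are no zero modes for $p<0$, and exactly $m^g2^r$ for $p=0$. The number $h$, which can jump as the surface is deformed, has cancelled. This is due to the $\theta_i\theta_j$ term of the superdistance. Without it, every product of a Laughlin state and an element of $\Lambda H^0(S)$ would be a zero mode, giving at least $m^g2^{r+h}$ states.

## 5 Unification of the Laughlin and Moore–Read spaces

### 5.1 The SUSY Laughlin groundstates

From now on $p=0$. Let
$$
\mathcal F=\phi_1\wedge\dots\wedge\phi_h\wedge\Lambda\langle\phi_{h+1},\dots,\phi_{h+r}\rangle,\qquad\dim\mathcal F=2^r .
$$
For $f\in\mathcal F$ we have $\hat\phi_a\hat f=0$ when $a\le h$, and $\partial_{\theta_1}\hat f=0$ at $z_1=x_a$. So for every Laughlin state $\Phi$,
$$
\Psi=\Phi(z_1,\dots,z_N)\,\exp\Bigl(m\sum_{i<j}G(z_i,z_j)\theta_i\theta_j\Bigr)\hat f\tag{5.1}
$$
is a zero mode. These states span a space of dimension $m^g2^r$, and by (1.2) there are no others. Thus $\mathcal Z\cong H^0(X,\Theta)\otimes\mathcal F$. When $h=0$, setting all $\theta_i=0$ maps $\mathcal Z$ onto the full Laughlin space.

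Define components $F_k$, which do not depend on the number of particles, by
$$
e^{m\mathcal G}\hat f=\sum_A\theta_AF_{|A|}(z_A).\tag{5.2}
$$
By the computation in Subsection 3.3, $F_k$ is an antisymmetric section of $S^{\boxtimes k}$ whose only poles are simple poles on the diagonals, with
$$
F_k(z_1,z_2,z_3,\dots)=\frac{m\,q(z_1)}{z_{12}}F_{k-2}(z_3,\dots)+\text{regular}.\tag{5.3}
$$
We call any sequence with these properties a Wick sequence.

Conversely, *every finite Wick sequence $F_0,\dots,F_n$ with $n>r+h$ comes from a unique $f\in\mathcal F$.* To see this, form the right side of (5.2) in $n$ variables and multiply by $e^{-m\mathcal G}$. By (5.3) the diagonal poles cancel. The coefficient of $\theta_A$ is then an antisymmetric holomorphic section of $\tilde S^{\boxtimes|A|}$ in the variables $z_A$, the same for all $A$ of a given size. By (2.2), the product equals $\hat f$ for a unique $f\in\Lambda H^0(S)$.

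Because the $F_k$ take values in $S$, condition (3.5) holds for $\hat f$. It says that $\hat\phi_a\hat f=0$ in the remaining $n-1\ge r+h$ variables. Hence $\phi_a\wedge f=0$ for all $a\le h$, that is, $f\in\mathcal F$.

### 5.2 Majorana modes at the vortices

Suppose the zeros $\zeta_1,\dots,\zeta_{2r}$ of $q$ are simple. On infinite Wick sequences define
$$
(\gamma_aF)_k(z_1,\dots,z_k)=c_aF_{k+1}(\zeta_a,z_1,\dots,z_k),\qquad c_a^2=-\frac2{m\,q'(\zeta_a)} .
$$
Since $q(\zeta_a)=0$, no pole arises at $z_i=\zeta_a$. The result is again a Wick sequence, so $\gamma_a$ acts on $\mathcal F$.

Distinct $\gamma_a$ anticommute by antisymmetry. To compute $\gamma_a^2$, replace $q(z_1)$ in (5.3) by $\frac12(q(z_1)+q(z_2))$. The regular part is then antisymmetric and vanishes at $z_1=z_2$. For $z_1=\zeta_a$ and $z_2\to\zeta_a$, the singular part tends to $-\frac12mq'(\zeta_a)F_{k-2}$. Therefore
$$
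\{\gamma_a,\gamma_b\}=2\delta_{ab},
$$
and by its dimension $\mathcal F$ is the irreducible module of $2r$ Majorana operators.

If two vortices are exchanged inside a small disc, $c_1c_2$ changes sign, because it contains the factor $(\zeta_1-\zeta_2)^{-1}$. Continuation thus gives $\gamma_1\to\pm\gamma_2$ and $\gamma_2\to\mp\gamma_1$. This is Ivanov's non-Abelian rule [20], realized here on exact groundstates of (3.3).

### 5.3 The Moore–Read space

Fix $R$ and a line bundle $M$ of degree $mN+(m+1)(g-1)+r$. Let $\mathcal M$ be the space of holomorphic sections $\Omega$ of $M^{\boxtimes N}$, with exchange sign $(-1)^{m-1}$, that satisfy the following conditions.

1. Locally $\Omega=B\prod_{i<j}z_{ij}^{m-1}$ with $B$ holomorphic.
2. $B$ vanishes when three coordinates coincide.
3. $B(w,w,z_3,\dots)$, as a function of $w$, vanishes on the divisor $R$.

Products of differences are taken over particles in a common chart. The first two conditions define the zero modes of the Moore–Read parent Hamiltonian [6], and the third pins the quasi-holes at $R$.

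For each square root $S$ of $K(R)$, put $L=MS^{-1}$. This bundle has $p=0$, and we call its zero-mode space $\mathcal Z_S$. The top component of (5.1) is $\Phi F_N$, a section of $M^{\boxtimes N}$ that satisfies condition 1. By (5.3), its $B(w,w,z_3,\dots)$ is divisible by $q(w)\prod_{k\ge3}(w-z_k)^2$, so it lies in $\mathcal M$. This defines the map (1.3). We prove in four steps that it is bijective for $N>(m+3)g+r$.

**Theta functions of pairs.** Fix one root $S_0$, with its bundle $\Theta$ from (2.4). The other roots are $S_0\otimes\varepsilon$, where $\varepsilon$ runs over the sign characters of $H_1(C,\mathbb Z)=H_1(X,\mathbb Z)$. We use the same $q$ for all of them. The corresponding Laughlin spaces are $H^0(X,\Theta\otimes\varepsilon)$, and we choose bases $t_{\varepsilon\nu}$ with $1\le\nu\le m^g$.

For $n\ge g$ and a divisor class $D$ of degree $N-2n$, consider the map $C^n\to X$ given by $w\mapsto2\sum w_a+D$. Then *the sections*
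$$
t_{\varepsilon\nu}\bigl(2\textstyle\sum_aw_a+D\bigr)\tag{5.4}
$$
*form a basis of the symmetric holomorphic sections of the pull-back of $\Theta$.* Indeed, $\mathrm{Sym}^nC\to\mathrm{Pic}^n(C)$ is surjective with connected fibres, so such sections descend to $\mathrm{Pic}^n(C)$. The remaining doubling map is an unramified covering, and the direct image of $\mathcal O$ under it is $\bigoplus_\varepsilon\varepsilon$.

**Fusing pairs.** We use the cluster filtration of Feigin and Stoyanovsky [14]. Given $\Omega\in\mathcal M$, let $\Omega_N=\Omega/\prod z_{ij}^m$. By (2.4), this is an antisymmetric section of $\pi^*\Theta\otimes S_0^{\boxtimes N}$ with at most simple diagonal poles. For $k=N-2n$, define $\Omega_k$ recursively by
$$
\Omega_{k+2}(w_1,\dots,w_{n-1};z',z'',z_1,\dots,z_k)\sim\frac{m\,q(w_n)}{z'-z''}\,\Omega_k(w_1,\dots,w_n;z_1,\dots,z_k)\tag{5.5}
$$
as $z',z''\to w_n$. Locally,
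$$
\Omega_k=\frac{B(w_1,w_1,\dots,w_n,w_n,z_1,\dots,z_k)}{\prod_amq(w_a)\,\prod_{a<b}(w_a-w_b)^4\,\prod_{a,i}(w_a-z_i)^2\,\prod_{i<j}z_{ij}} .
$$

At a triple coincidence, the three first derivatives of $B$ are equal by symmetry and sum to zero by condition 2. Hence $B(w,w,z_3,\dots)$ is divisible by every $(w-z_i)^2$. This cancels the third product in the denominator, and also the second after further pairs are fused. Condition 3 cancels the first. So $\Omega_k$ is symmetric in the $w_a$ and antisymmetric in the $z_i$, and its only poles are simple poles at $z_i=z_j$.

**Extracting Wick sequences.** Put $k_0=N-2g$. For $k\le k_0$ we have $n\ge g$, and (5.4) gives a unique expansion
$$
\Omega_k=\sum_{\varepsilon,\nu}t_{\varepsilon\nu}\bigl(2\textstyle\sum_aw_a+\sum_iz_i\bigr)\,F_k^{\varepsilon\nu}(z_1,\dots,z_k).\tag{5.6}
$$
The sign twists of the two factors cancel. We fix this identification once on $C^N$ and restrict it to the paired configurations.

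The basis (5.4) depends holomorphically on the $z_i$. By uniqueness, $F_k^{\varepsilon\nu}$ is therefore an antisymmetric section of $(S_0\otimes\varepsilon)^{\boxtimes k}$ with at most simple diagonal poles.

For $k+2\le k_0$, insert (5.6) into (5.5) and hold $w_n$ and the $z_i$ fixed. The $t_{\varepsilon\nu}$ remain independent as functions of the other $n-1\ge g$ pair coordinates, so each $F^{\varepsilon\nu}$ satisfies (5.3). Set $F_k^{\varepsilon\nu}=0$ when $k\not\equiv N$ mod 2. Since $k_0>r+g\ge r+h$, Subsection 5.1 shows that each sequence comes from a unique $f_{\varepsilon\nu}$ of parity $N$.

Now form the states (5.1) from the pairs $(t_{\varepsilon\nu},f_{\varepsilon\nu})$ and sum over $\nu$. This defines a linear map
$$
\rho:\mathcal M\to\bigoplus_S\mathcal Z_S^{(N)} .
$$
If $\Omega$ is a sum of top components of states (5.1), repeated use of (5.3) shows that (5.6) returns their own Wick sequences. Thus $\rho$ is a left inverse of (1.3).

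**Injectivity of $\rho$.** Suppose $\rho(\Omega)=0$ and $\Omega\ne0$. Then $\Omega_k=0$ for $k\le k_0$, so the smallest $k$ with $\Omega_k\neq0$ exceeds $k_0$. By (5.5), this $\Omega_k$ has no poles. By antisymmetry it vanishes at $z_1=z_2,\dots,z_1=z_k$.

For generic values of the other variables, it is a nonzero holomorphic section in $z_1$ of a line bundle of degree $mg+g-1+r$. Hence $k\le(m+1)g+r$. This contradicts $k>N-2g>(m+1)g+r$.

The left inverse $\rho$ is therefore injective, and *(1.3) is an isomorphism.*

For $r>0$, half of $\mathcal F$ has each parity. For $r=0$ its parity is that of $\dim H^0(S)$, which is even for $2^{g-1}(2^g+1)$ spin structures and odd for $2^{g-1}(2^g-1)$ [16]. It follows that
$$
\dim\mathcal M=\begin{cases}m^g\,2^{g-1}\bigl(2^g+(-1)^N\bigr),&r=0,\\[2pt] m^g\,2^{2g+r-1},&r>0.\end{cases}\tag{5.7}
$$
This gives $2^{r-1}$ states on the sphere for $r>0$, and $3m$ or $m$ on the torus without quasi-holes, in agreement with [6, 7].

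## 6 Summary and discussion

We constructed a positive two-body Hamiltonian for the SUSY Laughlin liquid and counted its zero modes in every genus and at every flux. On the supersphere it has Hasebe's wavefunction as its unique groundstate, and on the plane its edge states are counted by (3.6). At complete filling, the groundstate space is the product of the Laughlin space and a Majorana module. Every Moore–Read state with pinned quasi-holes is, in exactly one way, a sum over spin structures of top components of SUSY groundstates of parity $N$. The degeneracies of the three-body Moore–Read interaction thus follow from a two-body problem in superspace.

Several questions remain. We set the odd moduli to zero and did not optimize the lower bounds on $N$. The braiding rule of Subsection 5.2 concerns analytic continuation, and its equality with the Berry holonomy is not proved here. We also make no claim of a gap that is uniform in $N$. Such gaps have recently been established for the Laughlin state at $\nu=1/3$ [21] and for the bosonic Moore–Read state [22]. Those proofs start from a positive frustration-free Hamiltonian, which (3.3) now provides for the SUSY liquid.

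## References

[1] K. Hasebe, SUSY quantum Hall effect on non-anti-commutative geometry, *SIGMA* **4** (2008), 023, arXiv:0710.0216.

[2] K. Hasebe, *Phys. Rev. Lett.* **94** (2005), 206802, hep-th/0411137.

[3] K. Hasebe, *Phys. Lett. A* **372** (2008), 1516, arXiv:0705.4527.

[4] G. Moore, N. Read, *Nucl. Phys. B* **360** (1991), 362.

[5] X.-G. Wen, Q. Niu, *Phys. Rev. B* **41** (1990), 9377.

[6] N. Read, E. Rezayi, *Phys. Rev. B* **54** (1996), 16864; C. Nayak, F. Wilczek, *Nucl. Phys. B* **479** (1996), 529.

[7] N. Read, D. Green, *Phys. Rev. B* **61** (2000), 10267; M. Oshikawa, Y.B. Kim, K. Shtengel, C. Nayak, S. Tewari, *Ann. Physics* **322** (2007), 1477.

[8] K. Hasebe, Hyperbolic supersymmetric quantum Hall effect, arXiv:0809.4885.

[9] K. Hasebe, Supersymmetric quantum Hall liquid with a deformed supersymmetry, arXiv:0901.1724.

[10] M. Yu, X. Zhang, arXiv:0706.1338; A. Gromov, E.J. Martinec, S. Ryu, arXiv:1909.06384; S. Pu, A.C. Balram, M. Fremling, A. Gromov, Z. Papić, arXiv:2301.04169.

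[11] Z. Zhou, D. Gaiotto, Y.-C. He, Free and interacting fermionic conformal field theories on the fuzzy sphere, arXiv:2509.08038.

[12] S. Klevtsov, D. Zvonkine, Geometric test for topological states of matter, arXiv:2105.00989; The Chern character of the Laughlin vector bundle in the fractional quantum Hall effect, arXiv:2506.20363.

[13] F. Dupont, S. Klevtsov, arXiv:2605.18089; K. Eum, arXiv:2608.19619.

[14] A. Beauville, *Bull. Soc. Math. France* **119** (1991), 259; M. Thaddeus, *Invent. Math.* **117** (1994), 317; B. Feigin, A. Stoyanovsky, hep-th/9308079.

[15] E. Witten, Notes on super Riemann surfaces and their moduli, arXiv:1209.2459.

[16] E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, *Geometry of Algebraic Curves I*, Springer, 1985, Chapters VII–VIII and Appendix B.

[17] L. Solomon, Invariants of finite reflection groups, *Nagoya Math. J.* **22** (1963), 57.

[18] M. Milovanović, N. Read, *Phys. Rev. B* **53** (1996), 13559.

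[19] G. Pareschi, M. Popa, Regularity on abelian varieties III: relationship with generic vanishing and applications, *Clay Math. Proc.* **14** (2011), 141.

[20] D.A. Ivanov, *Phys. Rev. Lett.* **86** (2001), 268.

[21] OpenAI, A Fock-space inequality and the Laughlin spectral gap, preprint, 2026; M.G. Scheer, E. Khalaf, arXiv:2610.18854; Q. Gao, arXiv:2610.12700.

[22] A. Seidel, X. Tang, A spectator-oscillator proof of a spectral gap for the bosonic Moore–Read parent Hamiltonian, arXiv:2612.41373.
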